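\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[totalwidth=17cm,totalheight=24cm]{geometry}
\usepackage[T1]{fontenc}

\newcommand{\dr}{\partial}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Gh}{\hat{G}}
\newcommand{\Ph}{\hat{P}}
\newcommand{\Gat}{\tilde{\Gamma}}
\newcommand{\Dt}{\tilde{\Delta}}
\newcommand{\St}{\tilde{S}}
\newcommand{\Tt}{\tilde{T}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\pg}{\paragraph}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{df}[prop]{Definition}

\begin{document}

\title{Hyperideal circle patterns by quasiconformal deformation}
\author{Claude}
\date{Autonomous unpublished manuscript}
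\maketitle

\begin{abstract}
Schlenker determined which graphs and angles are realized by strictly
hyperideal circle patterns on the boundary of a geometrically finite hyperbolic
3-manifold, and showed that the realization is unique. He deduced this from the
Bonahon--Otal theorem on bending laminations. We give a direct proof, which
allows compressible boundary and rank two cusps. It uses classical facts on
quasiconformal deformations and $\C P^1$-structures, and elementary convex
geometry. It needs neither the rigidity of cone-manifolds, nor the
hyperbolization of an auxiliary manifold, nor any earlier theorem on the
existence of circle patterns.
\end{abstract}

\section{Introduction}

\pg{Hyperideal circle patterns.}
Let $M$ be a compact oriented 3-manifold with non-empty boundary, whose interior
carries a complete hyperbolic metric. Let $\dr'M$ be $\dr M$ with its tori
removed, with two exceptions: if $M$ is a solid torus or a thickened torus, then
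$\dr'M$ is one boundary torus. By Thurston's theorem \cite{Thu82}, the interior
of $M$ has geometrically finite metrics with conformal boundary $\dr'M$. Such a
metric is given by a Kleinian group $G$, with limit set $\Lambda(G)$ and domain
of discontinuity $\Omega(G)$. It induces a $\C P^1$-structure on
$\dr'M=\Omega(G)/G$, and we call these structures {\it Kleinian}.

The angle between two overlapping round disks is measured in the part of one
which lies outside the other. It tends to $\pi$ as the disks become externally
tangent.

\begin{df} \label{df:pattern}
A {\bf circle pattern} on $\Omega(G)/G$ consists of finitely many $G$-orbits of
open round disks $B_i$ with closures in $\Omega(G)$. Its {\bf interstices} are
the components of $\Omega(G)\setminus\bigcup B_i$. It is {\bf strictly
hyperideal} if the interstices have non-empty interior and lie in round {\bf dual
disks}, one for each interstice, with disjoint closures in $\Omega(G)$, such
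that:
\begin{itemize}
\item $B_i$ is orthogonal to the dual disks of the adjacent interstices. Any
other dual disk misses $B_i$ or meets it at an angle larger than $\pi/2$.
\item The $B_i$ are exactly the round disks which are orthogonal to at least
three dual disks, and which miss each of the others or meet it at an angle at
least $\pi/2$.
\end{itemize}
\end{df}

The {\it incidence graph} has a vertex for each $B_i$ and a face for each
interstice. It has an edge whenever two disks $B_i,B_j$ are orthogonal to the
same two dual disks, and this edge is labeled by the angle between $B_i$ and
$B_j$. The graph is embedded in $\dr'M$ so that the dual edge is the circular
arc bisecting $B_i\cap B_j$.

\pg{The main result.}
Let $\Sigma$ be a finite cell decomposition of $\dr'M$, with 1-skeleton
$\Gamma$. A tilde denotes the preimage in the universal cover $\tilde M$ of $M$.

\begin{df} \label{df:proper}
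$\Sigma$ is {\bf proper} if the following holds in $\tilde\Sigma$. All vertices
and faces have degree at least $3$, no face passes twice through a vertex, and
if two faces have two vertices in common, then these are the two sides and the
two ends of one edge.
\end{df}

Vertices and faces play the same role here, so $\Sigma$ is proper if and only if
its dual is. Given a function $w$ on the edges of $\Gamma$, the {\it weight} of a
path is the sum of $w$ over its edges.

\begin{thm}[Schlenker \cite{Sch05}] \label{tm:main}
Let $w$ be a function from the edges of $\Gamma$ to $(0,\pi)$. There is a
Kleinian $\C P^1$-structure on $\dr'M$ carrying a strictly hyperideal circle
pattern with incidence graph $\Gamma$ and angles $w$ if and only if:
\begin{enumerate}
\item $\Sigma$ is proper.
\item Every simple closed path in $\Gat$ has weight larger than $2\pi$.
\item Every simple path in $\Gat$ which has both ends on a face, and is not
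contained in the boundary of that face, has weight larger than $\pi$.
\end{enumerate}
The structure and the pattern are then unique up to isotopy.
\end{thm}

This statement makes two conventions explicit. First, \cite{Sch05} speaks of
paths in $\Gamma$ which are null-homotopic, or homotopic into a face, in $M$.
These have to be read in $\tilde M$: the square grid with one vertex on the torus
needs the condition $2w(a)+2w(b)>2\pi$, and the path responsible for it is simple
only in the cover. Second, properness is expressed in \cite{Sch05} by forbidding
essential disks whose boundary runs through at most two cells. Definition
\ref{df:proper} forbids them in $\tilde M$, and also includes the local
requirement that the decomposition be polyhedral (on the sphere, that $\Gamma$
be 3-connected). We prove that all three conditions are necessary, so no pattern
is left out.

\pg{Outline of the proof.}
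The group $G$ and the dual disks are determined by the conformal structure of the
complement $S$ of these disks in $\dr'M$. So, for a fixed triangulation, the
angles are functions on the Teichm\"uller space of $S$. We show that they define
a covering map from a subset $X$ of that space to a box with $w$ and
$(\pi,\dots,\pi)$ as opposite corners. The sheets are counted near the second
corner. A length--area estimate shows that $X$ contains the cube in
Teichm\"uller space where all edges are short, and this cube contains a whole
fiber. Hence there is exactly one sheet, which is both existence and uniqueness.

\pg{Relation to other results.}
The proof in \cite{Sch05} doubles $M$ along disks and applies the theorem of
Bonahon and Otal \cite{BO04}. That theorem rests on the hyperbolization of the
double with prescribed cusps, on the Hodgson--Kerckhoff rigidity theorem
\cite{HK98}, and on a difficult compactness statement for Kleinian groups. Those
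three ingredients are replaced here by steps 4--5, step 1 and step 3 of section
3, respectively. Hyperbolization is used only for $M$ itself, as above, to know
that Kleinian structures exist. The recent results of Dular and Schlenker
\cite{DS24,DS26} and Dular \cite{Dul26} extend the uniqueness to arbitrary
bending laminations, and refer to \cite{BO04} and its extension by Lecuire for
existence. An earlier direct proof by Schlenker \cite{Sch02} covers
incompressible boundary without tori. It uses the theorems of Bao and Bonahon
\cite{BB02} and of Rousset \cite{Rou04}, which we do not need.

Several ideas below are borrowed. The doubling comes from \cite{Sch05}. The
rigidity argument follows \cite{Sch02}, which builds on Rivin \cite{Riv94}: one
cuts the manifold into tetrahedra, whose volume is concave in the angles. The
cells come from the convex hull construction of Epstein--Penner \cite{EP88} and
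Kojima \cite{Koj92}. Step 2 is a version of the local pleating theorem, see
\cite{CS06}. The use of total curvature for the necessity of (2) is as in
\cite{BO04}, and step 3 adapts the degeneration arguments known for finite
polyhedra \cite{And70,BB02}. Step 4 is in the spirit of Koebe's construction of
packings as limits of circle domains \cite{Koe36}. Everything that we use from
these sources is proved below.

\section{Circle patterns and reflection groups}

In this section we show that the conditions of Theorem \ref{tm:main} are
necessary, and we reduce the rest to a statement on Teichm\"uller space.

\pg{Three classical results.}
Let $H$ be a torsion-free geometrically finite Kleinian group whose conformal
boundary $F=\Omega(H)/H$ is closed, possibly disconnected. In (B) and (C) the
components of $F$ have genus at least $2$.
\begin{itemize}
\item[(A)] (Ahlfors--Bers, Marden; see \cite{Mar74,MT98}.) Every point of the
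Teichm\"uller space of $F$ is the conformal boundary of a quasiconformal
deformation of $H$, with the same underlying marked 3-manifold. The group and the
$\C P^1$-structure on $F$ depend smoothly on that point. A conformal bijection
$\Omega(H)\to\Omega(H')$ inducing an isomorphism from $H$ onto a Kleinian group
$H'$ is a M\"obius map.
\item[(B)] (Thurston; see \cite{Dum09,EM87}.) Grafting,
$(m,\beta)\mapsto\Gr_\beta m$, is a homeomorphism from pairs of a hyperbolic
structure and a measured lamination on $F$ to $\C P^1$-structures. It inserts a
flat annulus of height $b$ along a closed leaf of weight $b$, and its holonomy is
that of the surface $m$ bent along $\beta$ in $H^3$. For $\Omega(H)/H$, the pair
$(m,\beta)$ consists of the induced metric and the bending lamination of the
boundary of the convex hull of $\Lambda(H)$, marked by the nearest point
retraction. (A planar hull is counted with its two sides.)
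\item[(C)] (Hejhal, Earle, Hubbard; see \cite{Dum09}.) The map sending a
$\C P^1$-structure on $F$ to the conjugacy classes of the holonomies of its
components is a local diffeomorphism.
\end{itemize}

\pg{Configurations of disks.}
Let $\Delta$ be the decomposition dual to $\Sigma$, and let $S$ be $\dr'M$ minus
a small open disk around each vertex of $\Delta$. The edges of $\Delta$ are arcs
in $S$. A {\it configuration} is a Kleinian structure on $\dr'M$ for which the
removed disks are round, considered up to isotopy. The disks lift to a family of
disjoint closed round disks in $\Omega(G)$, and in all cases that we meet there
are at least three of them.

We view $H^3$ as the hyperboloid in $\R^{3,1}$, and $S^2$ as the set of future
null rays. A unit spacelike vector $v$ defines the disk
$D_v=\{\xi\in S^2 : \ip v\xi>0\}$, the plane $v^\perp$ and the reflection
$r_v(x)=x-2\ip xv v$. If $D_u$ and $D_v$ meet at an angle, its cosine is
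$\ip uv$. If their closures are disjoint, then $\ip uv<-1$.

Let $V$ be the set of vectors which define the disks of a configuration. We
identify it with the vertex set of $\Dt$. Any three of its elements have negative
Gram determinant, so they span a hyperbolic plane. The planes $v^\perp$, $v\in V$,
are the {\it mirrors}, and they bound the {\it chamber}
$\{x\in H^3 : \ip xv\le0 \text{ for all } v\in V\}$.

Let $\Gh$ be the group generated by $G$ and the $r_v$. The quotient of $H^3$ by
its orientation-preserving subgroup $H$ is obtained by dividing the chamber by
$G$ and doubling along the mirrors. So $H$ is torsion-free and geometrically
finite, and its conformal boundary is the double $DS$ of $S$.

The configurations are parametrized by the Teichm\"uller space $\cT$ of the
bordered surface $S$. Indeed, applying (A) with $\Gh$-invariant Beltrami
coefficients realizes every $\tau\in\cT$. A conformal map between two
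realizations of $\tau$ lifts and extends by reflections to $\Omega(\Gh)$, so it is
M\"obius. We write $Z(\tau)$ for the resulting $\C P^1$-structure on $DS$.

\pg{The convex hull.}
Let $\Ph\subset H^3$ be the convex hull of $\Lambda(\Gh)$, and let $P$ be its
intersection with the chamber. For distinct $u,v\in V$, the line $(uv)$
orthogonal to both mirrors is the axis of $r_ur_v$, so it lies in $\Ph$. Its
segment $[u,v]$ between the mirrors lies in $P$. Writing $\cone$ for the set of
finite non-negative linear combinations, we also have
\begin{equation} \label{eq:cone}
\Ph\subset\overline{\cone(V)}.
\end{equation}
To see this, take $o$ in the chamber. By induction on $k$, a reduced word
$r_{v_1}\cdots r_{v_k}$ sends $o$ into $o+\cone(V)$. These words form a
non-elementary normal subgroup of $\Gh$, which has the same limit set as $\Gh$.

Say that a configuration has {\it type} $(\Delta,w)$ if the bending lamination of
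$\Ph$ consists of the doubles of the edges of $\Delta$, with weights
$w\in(0,\pi)$. The nearest point retraction commutes with the reflections, so it
maps $\St$ onto the part of $\dr\Ph$ in the chamber. Hence $\dr P$ is then made
of two kinds of compact convex polygons:
\begin{itemize}
\item A {\it face} for each face of $\Dt$. It is right-angled, and its sides are
alternately segments $[u,v]$, for the edges $uv$ of $\Dt$, and segments in the
mirrors.
\item A {\it cap} $P\cap v^\perp$ for each $v\in V$, orthogonal to the adjacent
faces.
\end{itemize}

\begin{prop} \label{pr:dict}
Taking dual disks is a bijection from the strictly hyperideal patterns with graph
$\Gamma$ and angles $w$, on Kleinian structures and up to isotopy, to the
configurations of type $(\Delta,w)$. For such a configuration, the outward unit
normal $n_f$ of a face $f$ satisfies
\begin{equation} \label{eq:support}
\ip{n_f}{\cdot}<0 \text{ on } \Lambda(G),\qquad
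\ip{n_f}{v}\le0 \text{ for } v\in V,
\text{ with equality exactly at the vertices of } f.
\end{equation}
\end{prop}

\begin{proof}
Start from a configuration of type $(\Delta,w)$. We have $P\cap n_f^\perp=f$.
Since $f$ is compact, it contains no ray ending in $\Lambda(G)$, which gives the
first inequality. If $x$ is interior to $f$, then $r_vx\in\Ph$, so
$0\ge\ip{n_f}{r_vx}=-2\ip xv\ip{n_f}v$. This gives the second inequality. In the
case of equality the midpoint of $x$ and $r_vx$ lies in $f\cap v^\perp$, so $v$
is a vertex of $f$.

The disks $D_{n_f}$ cover $\St$, because each point of $\St$ lies in the disk of
a face containing its retraction. The points of $D_v$ are the rays $x+v$ with
$x\in v^\perp\cap H^3$, and by (\ref{eq:support}) such a point avoids all the
$D_{n_f}$ exactly when $x$ is in the cap. So there is one polygonal interstice in
each $D_v$, and (\ref{eq:support}) gives the first item of Definition
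\ref{df:pattern}. If $\ip n\cdot\le0$ on $V$ with equality at $u,v,x$, then
$n^\perp$ supports $P$ by (\ref{eq:cone}) and contains $[u,v]$ and $[v,x]$, so it
is the plane of a face. This is the second item. Two faces orthogonal to both
$u^\perp$ and $v^\perp$ meet along $[u,v]$, so the graph is $\Gamma$ and the
angles are $w$.

Conversely, start from a pattern, with disks $B_i=D_{n_i}$. As we just saw,
$n_i^\perp$ supports $P$ along a 2-dimensional set $f_i$. For an edge of $\Gat$
with ends $i,j$ and sides $u,v$, the segment $[u,v]$ lies in $f_i\cap f_j$, so
$\Ph$ is bent along $(uv)$ by the angle $w$. Going around the vertex $i$, these
segments and the segments joining them in the mirrors form a closed curve in
$\dr f_i$, so $f_i$ is the polygon bounded by this curve. The $f_i$ fit together
into an open and closed subset of the part of $\dr\Ph$ in the chamber. This
subset contains the boundary of every cap, so it is everything.
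\end{proof}

\pg{The conditions are necessary.}
Consider a configuration of type $(\Delta,w)$. A cap has at least three sides,
and a right-angled polygon has more than four. A face meets a mirror in at most
one side, and two faces with common vertices $u,v$ both contain $[u,v]$. So
$\Delta$ is proper, which is (1).

A simple closed path in $\Gat$ gives a cyclic sequence of disjoint bending lines
$L_1,\dots,L_k$, with angles $w_1,\dots,w_k$. Consecutive lines are ultraparallel
and bound a common flat piece of $\dr\Ph$. Choose $x_i\in L_i$ minimizing the
length of the closed polygon $x_1\cdots x_k$. By minimality, the incoming and
outgoing directions at $x_i$ make the same angle $\phi$ with $L_i$. So the
exterior angle $\psi_i$ at $x_i$ satisfies
$\cos\psi_i=\cos^2\phi+\sin^2\phi\cos w_i$, and $\psi_i\le w_i<\pi$. In particular
the polygon is not contained in a line. Cutting it into triangles from $x_1$ gives
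$\sum\psi_i>2\pi$, and (2) follows.

For a path as in (3), with ends on the face $v$ of $\Gat$, we pass to a subpath
with ends on that face and no edge on it. The corresponding bending lines miss
$v^\perp$, and the first and last faces of $P$ on the path are orthogonal to
$v^\perp$. These lines and their images by $r_v$ form a cyclic sequence as above,
so twice the weight exceeds $2\pi$.

\pg{The angle map.}
From now on we assume (1), (2) and (3). Cut the faces of $\Delta$ into triangles
by {\it diagonals}. We obtain a triangulation $T$, with edge set $E$. By
properness, $\Tt$ has no loop or double edge, and its vertices have degree at
least $3$. Set $w=0$ on the diagonals, and
$$ \cA=\prod_{e\in E}\,[w(e),\pi). $$
The edges of $T$ cut $S$ into hexagons, and their doubles form a pants
decomposition of $DS$. For $\ell\in\R_{>0}^E$, let $m(\ell)$ be the hyperbolic
structure on $S$, or on $DS$, made of right-angled hexagons with edge lengths
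$\ell$. The map $m:\R_{>0}^E\to\cT$ is a diffeomorphism.

Let $\tau\in\cT$ be any configuration. For each triangle of $\Tt$, the three
segments $[u,v]$ along its edges span a right-angled hexagon in $H^3$. Let
$\ell_\tau(e)$ be the length of the segment corresponding to $e$, and let
$\theta_\tau(e)\in\R/2\pi\mathbb{Z}$ be the signed exterior angle between the two
hexagons which contain it. Both are smooth functions of $\tau$.

Let $X\subset\cT$ be the set of configurations whose bending lamination consists
of the doubled edges of $T$, with a system of weights in $\cA$. For $\tau\in X$,
the edges of positive weight form a decomposition which refines $\Delta$, and the
description of $P$ above, including (\ref{eq:support}), applies to it. The
hexagons tile the faces of $P$, and the weights are $\theta_\tau$. So by (B),
\begin{equation} \label{eq:X}
\tau\in X\iff \theta_\tau\in\cA \ \text{ and }\
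Z(\tau)=\Gr_{\theta_\tau}m(\ell_\tau).
\end{equation}

\begin{thm} \label{tm:homeo}
The map $\theta:X\to\cA$ is a homeomorphism.
\end{thm}

\pg{Proof of Theorem \ref{tm:main} from Theorem \ref{tm:homeo}.}
Necessity was shown above. The configurations of type $(\Delta,w)$ are the points
of $X$ with $\theta_\tau=w$. There is exactly one, and Proposition \ref{pr:dict}
turns it into exactly one pattern. \qed

\section{Bending angles and Teichm\"uller space}

The proof of Theorem \ref{tm:homeo} uses two lemmas of convex geometry.

\pg{Tetrahedra.}
A {\it tetrahedron} is a basis $v_1,\dots,v_4$ of $\R^{3,1}$, made of unit
spacelike or future null vectors, which represent pairwise disjoint closed disks
or points of $S^2$. Let $\alpha_{ij}$ be the interior dihedral angles of the cone
which they span. Let $N$ be the Gram matrix of the outward unit normals to its
faces, so that $N_{kk}=1$ and $N_{kl}=-\cos\alpha_{ij}$ for
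$\{i,j,k,l\}=\{1,2,3,4\}$. Up to rescaling the $v_i$, their Gram matrix is
$N^{-1}$.

Suppose that all the $v_i$ are spacelike, and put
$\cosh\ell_{ij}=-\ip{v_i}{v_j}$. Jacobi's identity for the minors of $N^{-1}$
reads
\begin{equation} \label{eq:jacobi}
\sinh^2\ell_{ij}=\frac{-\det N}{\det N_i\,\det N_j}\,\sin^2\alpha_{ij},
\end{equation}
where $N_i$ is $N$ without its $i$-th row and column. The matrix $N_i$ involves
only the three angles at $v_i$, and $\det N_i=-4$ when they vanish. When all six
angles vanish, $\det N=-16$.

For any tetrahedron, and any first-order deformation with $\ip{\dot v_i}{v_i}=0$,
set
\begin{equation} \label{eq:lambda}
\lambda_{ij}=-\frac{\ip{\dot v_i}{v_j}+\ip{v_i}{\dot v_j}}
{\sqrt{\ip{v_i}{v_j}^2-\ip{v_i}{v_i}\ip{v_j}{v_j}}}.
\end{equation}
In the spacelike case this is $\dot\ell_{ij}$. The next lemma is the concavity of
the volume from \cite{Sch02}, in the form that we need.

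\begin{lemma} \label{lm:tetra}
We have $\sum_{i<j}\lambda_{ij}\dot\alpha_{ij}\ge0$. If equality holds, there is
$\kappa\in\mathfrak{so}(3,1)$ such that $\dot v_i-\kappa v_i\in\R v_i$ for all
$i$.
\end{lemma}

\begin{proof}
The angles are smooth functions of the Gram matrix of the $v_i$. Hence
$\dot\alpha=J\lambda$, where the matrix $J$ depends continuously on the four rays
$\R_{>0}v_i$.

In the spacelike case, $\alpha$ and $\ell$ determine each other smoothly through
the two Gram matrices, so $J=\dr\alpha/\dr\ell$ is invertible. It is symmetric by
the Schl\"afli formula $d\mathrm{Vol}=-\frac12\sum\ell_{ij}\,d\alpha_{ij}$ for the
truncated tetrahedron. For regular tetrahedra with $\ell\to0$ we have
$\alpha\to0$, and (\ref{eq:jacobi}) shows that $J$ tends to the identity.

Up to isometry, the spacelike tetrahedra form a connected set. Indeed, moving
$v_i$ along $v_i+tv_j$, $t\geq 0$, shrinks its disk to a point, so every
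tetrahedron can be joined to an ideal one. The ideal tetrahedra form a connected
set, and a path of tetrahedra becomes spacelike when its points are slightly
enlarged to disks.

So $J$ is positive definite in the spacelike case, and by continuity it is always
symmetric and positive semi-definite. If $\lambda\cdot J\lambda=0$, then
$\dot\alpha=J\lambda=0$. Thus $\dot N=0$, so the four normals move by an element
of $\mathfrak{so}(3,1)$, and so do the lines $\R v_i$.
\end{proof}

\pg{A decomposition into cells.}
Fix $\tau\in X$. Choose $G$-equivariantly a future null vector at each parabolic
fixed point of $G$, and let $U$ be the union of $V$ with these vectors. All cusps
have rank two, and the mirrors and horoballs form a locally finite family. So $U$
has finitely many points in any bounded set, and its directions accumulate only
on $\Lambda(G)$.

\begin{lemma} \label{lm:cells}
There is a $G$-invariant family of 4-dimensional cones, called {\bf cells}, each
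spanned by a finite subset of $U$. They meet face to face, are locally finite in
$H^3$, and form finitely many orbits. Their union meets the chamber exactly in
$P$.
\end{lemma}

\begin{proof}
First, $P\subset\cone(V)$. For interior points this follows from (\ref{eq:cone}),
and the faces and caps are spanned by endpoints of segments $[u,v]$. Now $P$ is
locally polyhedral, and $P/G$ is compact apart from its cusps. So $P$ is covered
by finitely many orbits of simplices with vertices in $P$ or at parabolic points.
Hence $P\subset G\cdot\cone(U_0)$ for some finite $U_0\subset U$.

Call $p\in\R^{3,1}$ {\it admissible} if $\ip pu\le-1$ for all $u\in U$, and let
$U_p$ be the set where equality holds. If $x=\sum a_uu$ lies in $H^3$, with
$a_u\ge0$ and $u\in gU_0$, then
$1\le(\sum a_u)^2\max_{u,v\in U_0}|\ip uv|$. So there is $c>0$ such that
\begin{equation} \label{eq:adm}
\ip px\le-c\quad\text{for all admissible } p \text{ and all } x\in P.
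\end{equation}
Fix $o$ in the interior of $P$, and $c'>0$ with $\ip o\cdot\le-c'$ on $U$. We
draw two consequences from (\ref{eq:adm}).
\begin{itemize}
\item[(i)] For $\xi\in\Lambda(G)$, scaled so that $\ip o\xi=-1$, the ray
$e^{-t}o+\sinh(t)\,\xi$, $t\geq 0$, lies in $P$. So $\ip p\xi<0$. It follows that
$-\ip pu$ is bounded below on $U$ by a positive multiple of the Euclidean norm of
$u$. In particular $U_p$ is finite.
\item[(ii)] If $u,v\in U_p$ and $\ip uv<-1$, then $u+v$ is timelike. Its
normalization is in the chamber and on a line with both ends in $\Lambda(\Gh)$,
hence in $P$. As $\ip p{u+v}=-2$, we get $|\ip uv|\le b$ for all $u,v\in U_p$,
with $b$ independent of $p$.
\end{itemize}

Let $K$ be the closed convex hull of $\bigcup_{u\in U}[1,\infty)u$. It does not
contain $0$, since $\ip o\cdot\le-c'$ on $K$. By (i), the face of $K$ on which
$\ip p\cdot=-1$ is the convex hull of $U_p$. These faces are visible from $0$, so
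the cones $\cone(U_p)$ meet face to face. If $x$ is interior to $P$, take a
support hyperplane of $K$ at the first point where the ray $\R_{>0}x$ meets $K$.
It misses $0$, because $x$ is interior to $\cone(U)$. So it is given by an
admissible $p$, and $x\in\cone(U_p)$.

If $x=\sum a_vv\in\cone(U_p)$ and $u\in U_p$, then
$|\ip ux|\le b\sum a_v\le b\,|\ip ox|/c'$. For $x$ in a compact subset of $H^3$
this leaves finitely many choices for $u$. So the cones are locally finite, and
those of dimension $4$ cover $P$. These are the cells. By (\ref{eq:support}) they
meet the chamber only in $P$. Each cell meets a cap or, if all its vertices are
null, one of the horospheres $\ip u\cdot=-1$. The caps and these horospheres are
compact modulo $G$, so there are finitely many orbits of cells.
\end{proof}

\pg{Proof of Theorem \ref{tm:homeo}.}
Steps 1 to 3 show that $\theta:X\to\cA$ is a covering map, and the remaining steps
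count its sheets.

\step{1. The differential of $\theta$ is invertible at each $\tau\in X$.}
Let $\dot\tau$ be a tangent vector to $\cT$ with $\dot\theta=0$. Parabolic
subgroups stay parabolic, so we can let $U$ vary smoothly and equivariantly with
$\tau$. Formula (\ref{eq:lambda}) gives a $G$-invariant number $\lambda_{uv}$ for
each pair of elements of $U$.

An ordering of the vertices of a cell triangulates it: by induction on the
dimension, cone each face from its first vertex. An ordering of the vertices of
several cells triangulates them compatibly. There may be no $G$-invariant choice,
so we average. For a tetrahedron $t$ in a cell, let $\mu(t)$ be the proportion of
the orderings of that cell for which $t$ appears. The group $G$ acts freely on
tetrahedra and on pairs, so
\begin{equation} \label{eq:sum}
\sum_{t\bmod G}\mu(t)\sum_{uv\subset t}\lambda_{uv}\,\dot\alpha_{t,uv}
=\sum_{uv\bmod G}\lambda_{uv}\sum_{t\supset uv}\mu(t)\,\dot\alpha_{t,uv}.
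\end{equation}
All these sums are finite.

The inner sum on the right is the average, over the orderings of the vertices of
the cells containing $uv$, of the derivative of the total angle around $uv$. This
derivative vanishes for each ordering. If the edge $uv$ meets the interior of $P$,
the tetrahedra close up around it, and the total angle stays equal to $2\pi$.
Otherwise it is the angle between two triangles which lie in the plane of one
face of $P$, or of two adjacent faces. By (\ref{eq:support}), each triangle is
spanned by vertices of its face. Since $\dot\theta=0$, the vertices of each face
remain coplanar to first order, and the angles between adjacent faces do not
change to first order. So the derivative vanishes in this case too.

Thus (\ref{eq:sum}) is zero, and Lemma \ref{lm:tetra} gives an element $\kappa_t$
for each $t$ with $\mu(t)>0$. If two of these tetrahedra share three vertices
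$v_1,v_2,v_3$, the difference $\kappa$ of their elements satisfies
$\kappa v_i=s_iv_i$. Skew-symmetry gives $(s_i+s_j)\ip{v_i}{v_j}=0$ for $i\ne j$,
so all $s_i$ vanish and $\kappa=0$. Fix one ordering of all of $U$. The interior
of $P$ is connected, so all tetrahedra of the resulting triangulation have the
same $\kappa_t=\kappa$.

Every $v\in V$ is a vertex of this triangulation, since a tetrahedron without $v$
misses the cap of $v$. So $\dot v=\kappa v$ on $V$. As $V$ spans $\R^{3,1}$, the
group $\Gh$ is deformed by conjugation to first order. By (C), $Z(\tau)$ does not
vary to first order, and neither does its conformal structure. Hence
$\dot\tau=0$. We conclude since $\dim\cT=|E|$.

\step{2. The map $\theta:X\to\cA$ is a local homeomorphism.}
Let $\tau$ be close to $\tau_0\in X$, with $\theta_\tau\in\cA$. The hexagons of
$\tau$ and their images under $\Gh$ form an equivariant surface with metric
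$m(\ell_\tau)$, bent by $\theta_\tau$. So $\Gr_{\theta_\tau}m(\ell_\tau)$ and
$Z(\tau)$ have the same holonomy. Both are close to $Z(\tau_0)$, so they are equal
by (C), and $\tau\in X$ by (\ref{eq:X}). Thus $X$ coincides with
$\theta^{-1}(\cA)$ near $\tau_0$, and step 1 applies.

\step{3. The map $\theta:X\to\cA$ is proper.}
Let $\tau_k\in X$ with $\theta_{\tau_k}\to\theta_\infty\in\cA$. The boundary of the
corresponding set $P_k$ is divided into {\it tiles}, the hexagons and the caps,
in a way which does not depend on $k$. The exterior dihedral angle along a side
of a tile is $\theta_{\tau_k}(e)$ or $\pi/2$. The angles at the corners of the
tiles are $\pi/2$ or $\pi-\theta_{\tau_k}(e)$, so they are bounded away from $0$.

It suffices to bound the lengths of all sides from above. Indeed, adjacent sides
$a,a'$ of a right-angled hexagon satisfy $\sinh a\sinh a'>1$, so the lengths are
then bounded below as well. Along a subsequence $\ell_{\tau_k}$ converges in
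$\R^E_{>0}$, and by (\ref{eq:X}) so does $Z(\tau_k)$. Hence its conformal
structure $\tau_k$ converges, and the limit satisfies (\ref{eq:X}).

Suppose then that the length of a side $s$ tends to infinity. Fix a large integer
$L$, and let $Y$ be the finite set of corners of the tiles within $L+1$ steps of
$s$. The orthogonal projections of $Y$ to the line of $s$ leave a gap in $s$ whose
length tends to infinity. Use the Klein model with the midpoint of this gap at
the origin and $s$ vertical, and let $\Pi$ be the horizontal plane through the
origin. The points of $Y$ approach the two poles. So the sides which have their
ends in $Y$ and cross $\Pi$ converge to the vertical diameter. For large $k$:
\begin{itemize}
\item[$(*)$] Two such sides of one tile have no common corner.
\end{itemize}
Otherwise the angle at that corner would tend to $0$, since the corner goes to
infinity while both sides pass near the origin.

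Follow the convex plane curve $\Pi\cap\dr P_k$ from the origin, for $L$ tiles or
until it closes up. It meets each tile in one segment. The points where it crosses
sides tend to the origin, and these sides become orthogonal to $\Pi$. So its
Euclidean turning angles have the same limits as the exterior dihedral angles. Its
total turning is at most $2\pi$. Among $|E|+1$ consecutive crossed sides, at least
one is not a diagonal, and its limit angle is at least
$\min(\pi/2,\min_\Delta w)$. So, if $L$ is large enough, the curve closes up.

Along a subsequence we obtain a fixed cycle $\gamma$ of distinct tiles. If it
contains $j$ caps, it crosses $2j$ sides of angle $\pi/2$. As
$\theta_\infty\ge w$,
$$ \sum_{e \text{ crossed by }\gamma} w(e)\le(2-j)\pi. $$
By $(*)$, when $\gamma$ enters a hexagon from the cap of $u$, it continues either
into another cap or across the edge opposite to $u$. We exclude the three possible
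values of $j$.
\begin{itemize}
\item $j=0$. The triangles in a face of $\Dt$ form a tree, so $\gamma$ crosses some
edge of $\Dt$. The edges of $\Dt$ which it crosses give a closed path in $\Gat$
without repeated edges, of weight at most $2\pi$. This contradicts (2).

\item $j=1$, with the cap of $u$. The crossed edges of $\Dt$ give a path in $\Gat$,
possibly constant, with ends on the face $u$ and weight at most $\pi$. It is simple
by (2). By (3), all crossed edges of $\Dt$ therefore end at $u$. But $\gamma$
leaves its first hexagon across the edge opposite to $u$, which must then be a
diagonal of a face $f$ of $\Dt$. The part of $f$ beyond this diagonal does not
contain $u$. So $\gamma$ can neither leave $f$ nor return to the cap.

\item $j=2$, with the caps of $u$ and $v$. The only edges crossed are diagonals, so
the two halves of $\gamma$ lie in faces $f,g$ of $\Dt$, both containing $u$ and
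$v$. Suppose that the half in $f$ crosses a diagonal. The first one that it
crosses is opposite to $u$ and the last one is opposite to $v$, so each of them
strictly separates $u$ from $v$ in $f$. Then $uv$ is not an edge of $f$, and (1)
forces $g=f$. The other half must cross the same diagonals, which is impossible.
So each half is a single hexagon. As $\Tt$ has no double edge, the two hexagons
share the edge $uv$. The two crossed sides of the cap of $u$ meet at the end of
this edge, contradicting $(*)$.
\end{itemize}

\step{4. For small $\epsilon$, $X$ contains the cube
$Q_\epsilon=m\big((0,\epsilon)^E\big)$.}
Let $\tau\in Q_\epsilon$. By the collar lemma in $DS$, the edges of $T$ have
disjoint neighborhoods in $(S,\tau)$ which are conformal to
$[0,\eta]\times[0,1]$, where $\eta\to0$ as $\epsilon\to0$. The segments
$[0,\eta]\times\{y\}$ have their ends on $\dr S$ and are parallel to the edge. By
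the Cauchy--Schwarz inequality, for any conformal metric of area at most $a$ on
such a rectangle, one of these segments has length at most $\sqrt{\eta a}$.

Let $e=uv$ be an edge of $\Tt$, and $\ell=\ell_\tau(e)$. Normalize so that
$D_u=\{|z|<1\}$ and $D_v=\{|z|>\exp\ell\}$. The closed annulus $A$ between them
contains $\St$, and has area $2\pi\ell$ for the metric $|dz|/|z|$. So we can draw
the edges of $\Tt$ as disjoint arcs of length at most $\sqrt{2\pi\eta\ell}$. The
arc $e$ crosses $A$, so $\ell\le\sqrt{2\pi\eta\ell}$. Hence $\ell$ and the lengths
of all arcs are at most $2\pi\eta$. Each of the other disks $D_x$ is a round disk
in $A$, so it has diameter at most $\exp\ell-1$.

Let $R$ be the union of the closed disks of the neighbors of $u$ other than $v$,
and of the arcs other than $e$ of the triangles containing $u$. It is a connected
subset of $A$, made of a bounded number of pieces. So it lies in a closed sector
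of angle at most $C\eta$, where $C$ depends only on $T$. Let $W$ be the
complementary open sector of the interior of $A$.

Consider the hexagons of $\St$ around $\dr D_u$, and merge the two which contain
$e$ into an octagon $O$. These regions cover a neighborhood of $\dr D_u$ in $A$,
and their boundaries lie in $R\cup\dr A$. Since $W$ is connected, it lies in one of
them. Its closure meets $\dr D_v$, so $W\subset O$.

In particular $W\subset\St$. Applying the group generated by $r_u$ and $r_v$, we
find that the whole infinite sector spanned by $W$ is in $\Omega(\Gh)$. So
$\Lambda(\Gh)$, which contains $0$ and $\infty$, lies in a sector of angle at most
$C\eta$. This means that $(uv)$ is a bending line, with angle at least
$\pi-C\eta$. The bisector of $W$ retracts onto $[u,v]$. It joins $\dr D_u$ to
$\dr D_v$ inside $O$, so it is isotopic to $e$.

So the bending lamination contains all the doubled edges of $T$. They form a pants
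decomposition, so it has no other leaf. No weight equals $\pi$: otherwise $\Ph$
would be planar and $\Ph\cap u^\perp$ would be a segment, whereas the edges at $u$
give it at least three extreme points. When $\pi-C\eta>\max w$, the weights are in
$\cA$, and $\tau\in X$.

\step{5. Each cube $Q_\epsilon$ contains a whole fiber of $\theta:X\to\cA$.}
Consider a sequence of $\tau\in X$ for which all angles $\theta_\tau(e)$ tend to
$\pi$. Let $uvx$ and $uvy$ be the triangles of $\Tt$ on the two sides of an edge
$e=uv$. As $0<\theta_\tau(e)<\pi$, the vectors $u,v,x,y$ form a tetrahedron. Its
five edges at $u$ or $v$ are edges of $\Tt$. By (\ref{eq:support}), its dihedral
angles there are at most those of $P$, so they tend to $0$. In (\ref{eq:jacobi}),
the two minors for $u$ and $v$ tend to $-4$ and $\det N$ is bounded. Therefore
$\ell_\tau(e)\to0$.

By (\ref{eq:X}), the double of $e$ is the core of an annulus of modulus
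$\theta_\tau(e)/(2\ell_\tau(e))$ in $Z(\tau)$. This modulus tends to infinity, so the
length of $e$ for the hyperbolic metric in the conformal class $\tau$ tends to
$0$. Thus the fiber over any point of $\cA$ close enough to $(\pi,\dots,\pi)$ lies
in $Q_\epsilon$.

\step{6. Counting the sheets.}
By steps 2 and 3, $\theta:X\to\cA$ is a proper local homeomorphism. Since $\cA$ is
convex, $X$ is a disjoint union of finitely many sheets, each mapped
homeomorphically onto $\cA$. By step 4, $X$ contains the non-empty connected set
$Q_\epsilon$, which must lie in one sheet. By step 5, $Q_\epsilon$ meets every
sheet. So there is exactly one. \qed

\end{document}
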